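\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\eigen}{\mathcal{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\sm}{\setminus}

\title[Jordan form of random-to-random shuffling]{Jordan form of random-to-random shuffling\\ in the Hecke algebra}
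\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hecke algebra, card shuffling, random-to-random, Jordan form, roots of unity, Jucys--Murphy elements}
\subjclass{05E10, 20C08, 60J10}

\begin{document}

\begin{abstract}
We prove that for $n\ge3$ and $q\in\CC$, random-to-random shuffling in the Type $A$ Iwahori--Hecke algebra $\HH_n(q)$ is diagonalizable if and only if $q$ is not a root of unity of order between $2$ and $2n-2$. The corresponding criterion holds over every field, with the single exception of $\symm_3$ in characteristic $2$. We find the complete Jordan form whenever $\HH_n(q)$ is semisimple. At a complex root of unity of order $2\le e\le n$, we show that the largest Jordan block has size of order $n/e$. This sharpens theorems of Axelrod-Freed, Brauner, Chiang, Commins and Lang, and of Brauner, Commins, Grinberg and Saliola.
\end{abstract}
\maketitle

\section{Introduction}

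In this paper, we determine exactly when the random-to-random shuffle $\RR_n(q)$ in the Hecke algebra is diagonalizable, and we study its Jordan blocks when it is not. The characteristic polynomial of $\RR_n(q)$ is known for every $q$, because it can be specialized from the generic case. The Jordan form cannot be specialized in this way. We recover it by following the invariant bilinear form on the eigenspaces as two eigenvalues collide.

\subsubsection*{Random-to-random shuffling in the Hecke algebra}
Let $\FF$ be a field and $q\in\FF$. The Hecke algebra $\HH_n(q)$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations of $\symm_n$ and to $T_i^2=(q-1)T_i+q$. Random-to-random shuffling is right multiplication by
\[
\RR_n(q):=\underbrace{\Big(\sum_{i=1}^n T_i\cdots T_{n-1}\Big)}_{=:\B_n^*(q)}\ \underbrace{\Big(\sum_{i=1}^n T_{n-1}\cdots T_i\Big)}_{=:\B_n(q)} .
\]
For $q=1$, its spectrum was found by Dieker and Saliola \cite{DS}. The deformation is due to Axelrod-Freed, Brauner, Chiang, Commins and Lang \cite{ABCCL}, whose main theorem we now recall.

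Write $[a]_q=(1-q^a)/(1-q)$, read as a Laurent polynomial in $q$, and $[a]!_q=[1]_q\cdots[a]_q$. The \emph{content} of a box is its column index minus its row index. The notation $c\in\lambda\sm\mu$ means that $c$ runs over the contents of the boxes of $\lambda\sm\mu$. For $\lambda\vdash n$, let $\HS(\lambda)$ be the set of $\mu\subseteq\lambda$ for which $\lambda\sm\mu$ is a horizontal strip, and put
\[
\eigen_{\lambda\sm\mu}(q):=q^n\sum_{c\in\lambda\sm\mu}[c]_q+\sum_{i=|\mu|+1}^n q^{n-i}[i]_q .
\]
Let $f^\mu$ count the standard tableaux of shape $\mu$. Let $d^\mu$ count the \emph{desarrangement tableaux} among them, those whose smallest non-descent is even, with $d^\emptyset=1$. By \cite[Theorem 1.2]{ABCCL}, the characteristic polynomial of $\RR_n(q)$ is
\[
\prod_{\lambda\vdash n}\ \prod_{\mu\in\HS(\lambda)}\big(y-\eigen_{\lambda\sm\mu}(q)\big)^{f^\lambda d^\mu},
\]
and $\RR_n(q)$ is diagonalizable for real $q>0$. It is noted in \cite[\S7.2]{ABCCL} that diagonalizability can fail even for semisimple $\HH_n(q)$.

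Brauner, Commins, Grinberg and Saliola \cite{BCGS} placed $\RR_n(q)=\RR_{n,1}(q)$ in a commuting family $\RR_{n,k}(q)$, which deforms a family of Reiner--Saliola--Welker \cite{RSW}. They proved that this family is diagonalizable when $q$ is \emph{$2n$-safe}. In characteristic $0$, this condition excludes $q=0$ and the roots of unity of order $2,\dots,2n$. To our knowledge it is the best previous result on diagonalizability.

\subsubsection*{Diagonalizability and Jordan form}
Let $e$ be the least positive integer with $[e]_q=0$, and set $e=\infty$ if there is none. Our main result is the following criterion. (For $n\le2$, the element $\RR_n(q)$ is always diagonalizable.)

\begin{theorem}\label{thm:main}
Let $n\ge3$, let $\FF$ be any field and let $q\in\FF$. Then $\RR_n(q)$ is diagonalizable if and only if
\begin{enumerate}
\item $[2n-2]!_q\ne0$, that is, $e\ge 2n-1$; or
\item $n=3$, $q=1$ and $\FF$ has characteristic $2$.
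\end{enumerate}
\end{theorem}

For $q\neq0$, the algebra $\HH_n(q)$ is semisimple exactly when $e>n$. In this range we find the entire Jordan form, using one further statistic.

\begin{definition}\label{def:g}
Write $\mu\to\nu$ if $\mu\subsetneq\nu$, the boxes of $\nu\sm\mu$ lie in one row, and the rightmost of them has content $e-1-|\mu|$. Each $\nu$ has at most one such predecessor $\mu$ (Lemma \ref{lem:collision}), so we may define
\[
g^\nu:=\begin{cases} d^\nu-g^\mu&\text{if }\mu\to\nu,\\ d^\nu&\text{if $\nu$ has no predecessor.}\end{cases}
\]
A horizontal strip $\lambda\sm\mu$ is \emph{resonant} if it has a box of content $e-1-|\mu|$.
\end{definition}

The same relation $\to$ appears in Martin's description of the blocks of the partition algebra \cite{Martin}.

\begin{theorem}\label{thm:jordan}
Suppose $q\ne0$ and $e>n$, and let $\lambda\vdash n$. The action of $\RR_n(q)$ on the Specht module $S^\lambda$ has characteristic polynomial $\prod_{\mu\in\HS(\lambda)}(y-\eigen_{\lambda\sm\mu}(q))^{d^\mu}$, and its Jordan blocks are as follows:
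\begin{enumerate}
\item each resonant strip $\lambda\sm\mu$ contributes $g^\mu$ blocks of size $2$ with eigenvalue $\eigen_{\lambda\sm\mu}(q)$;
\item all remaining blocks have size $1$.
\end{enumerate}
The Jordan form on $\HH_n(q)$ consists of $f^\lambda$ copies of these blocks for each $\lambda\vdash n$.
\end{theorem}

\begin{cor}\label{cor:minpoly}
Suppose $q\neq0$ and $e>n$. The double roots of the minimal polynomial of $\RR_n(q)$ are the numbers $\eigen_{\lambda\sm\mu}(q)$ with $\lambda\sm\mu$ resonant and $d^\mu>0$. Its other roots are simple.
\end{cor}

\begin{example}
Let $n=6$, $e=7$ and $\lambda=(3,3)$. The only resonant strip is $(3,3)\sm(3,2)$, with eigenvalue $[7]_q=0$. Since $(2,2)\to(3,2)$ and $(2,2)$ has no predecessor, $g^{(3,2)}=d^{(3,2)}-d^{(2,2)}=1$. The eigenvalue $0$ has multiplicity $d^{(3,2)}+d^{(3,3)}=4$ on $S^{(3,3)}$, so its blocks have sizes $2,1,1$.
\end{example}

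For $e\le n$ we do not determine the full Jordan form. We do show that over $\CC$ the blocks are no longer bounded, and we find their rate of growth.

\begin{theorem}\label{thm:growth}
Let $q\in\CC$ be a root of unity of order $e\ge2$, and put $\omega=\lfloor n/e\rfloor$. The size $b$ of the largest Jordan block of $\RR_n(q)$ satisfies
\[
\omega-3\sqrt\omega\ \le\ b\ \le\ 4\omega+3 .
\]
\end{theorem}

We also obtain the sharp form of the diagonalizability theorem of \cite{BCGS}.

\begin{cor}\label{cor:family}
Let $q\ne0$. The elements $\RR_{n,1}(q),\dots,\RR_{n,n}(q)$ are simultaneously diagonalizable if and only if $e\ge2n-1$. If $e>n$, then a single $\RR_{n,k}(q)$ with $1\le k\le n$ is diagonalizable if and only if $e\ge 2n-k$.
\end{cor}

\subsubsection*{Methods}
From \cite{DS,ABCCL} we take the idea of lifting kernel vectors along horizontal strips, and from \cite{BCGS} a recursion for the $\RR_{n,k}(q)$. The positivity argument of \cite{ABCCL} is not available at roots of unity. We proceed in three steps.
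\begin{enumerate}
\item We filter $\HH_n(q)$, for any invertible $q$, by modules induced from derangement modules. On each layer, $\RR_n(q)$ acts through a sum of Jucys--Murphy elements.
\item We deform $q$ and study the eigenspaces as lattices over a discrete valuation ring, in the spirit of Jantzen \cite{Jantzen}. For $e>n$, a \emph{Collision Lemma} shows that joint eigenvalues meet only in pairs $\mu\to\nu$. A \emph{Duality Lemma} then measures how the two lattices in a pair are glued together.
\item For $e\le n$, we find large Jordan blocks on the layers in (1) using a theorem of Chuang and Rouquier \cite{CR}. We bound all blocks by estimating the poles of the spectral projectors.
\end{enumerate}

Section \ref{sec:background} collects background, and Section \ref{sec:filtration} constructs the filtration. Section \ref{sec:generic} treats collisions and generic eigenspaces. We prove Theorem \ref{thm:jordan} in Section \ref{sec:jordan}, Theorem \ref{thm:growth} in Section \ref{sec:growth}, and Theorem \ref{thm:main} in Section \ref{sec:main}. Appendix \ref{app:data} lists small cases.

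\section{The Hecke algebra and the recursion}\label{sec:background}

In this section we fix notation and put the recursion of \cite{BCGS} into a multiplicative form. Until Section \ref{sec:main}, the Hecke algebra is defined over a commutative ring $A$ in which $q$ is a unit. We usually drop $q$ from the notation. A general reference is \cite{Mathas}.

\subsection{Conventions}
The algebra $\HH_n$ has basis $\{T_w:w\in\symm_n\}$ and an anti-involution $T_w^*=T_{w^{-1}}$. The Jucys--Murphy elements $J_i=\sum_{l<i}q^{l-i}T_{(l,i)}$ commute with each other, and $J_i$ commutes with $\HH_{i-1}$. Symmetric polynomials in $J_{j+1},\dots,J_n$ commute with every $T_i\in\HH_n$ with $i\ne j$.

Whenever $0\le j\le n$ is given, we write $k=n-j$. Let $m$ be the sum of the $T_w$ over all $w\in\symm_n$ fixing $1,\dots,j$. Let $x$ be the sum of the $T_w$ over the minimal right coset representatives of $\symm_j\times\symm_k$ in $\symm_n$. Then $m=m^*$ commutes with $\HH_j$, and $m^2=[k]!\,m$. By \cite[Proposition 3.10]{ABCCL},
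\[
\B_{n,k}:=\B_{j+1}\B_{j+2}\cdots\B_n=mx .
\]
We set $\B_0=0$ and $\B_{n,n+1}=0$, so that $\B_j\B_{n,k}=\B_{n,k+1}$ always holds. The $k$-random-to-random element is $\RR_{n,k}:=x^*mx$. It satisfies $[k]!\,\RR_{n,k}=\B_{n,k}^*\B_{n,k}$.

We need two facts about desarrangement tableaux. The first is in \cite[\S7.1]{ABCCL}, and the second is immediate from the definition:
\begin{gather}
f^\lambda=\sum_{\mu\in\HS(\lambda)}d^\mu, \label{eq:fd}\\
d^\mu>0\iff \mu\supseteq(2,1)\text{ or $\mu$ is a column of even length}. \label{eq:dpos}
\end{gather}

\subsection{Specht modules}\label{sec:specht}
Suppose that $A$ is a field or a discrete valuation ring in which $[n]!$ is a unit. Then $\HH_n\cong\prod_{\lambda\vdash n}\operatorname{End}_A(S^\lambda)$, where $S^\lambda$ is the right Specht module. Each $S^\lambda$ has a unimodular symmetric form with $\langle uh,v\rangle=\langle u,vh^*\rangle$, and every invariant form is a multiple of this one. Over a valuation ring these statements follow from the field case by Nakayama's lemma. Write $p_\lambda=p_\lambda^*$ for the central idempotents.

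For $\mu\vdash j$, a symmetric polynomial in $J_{j+1},\dots,J_n$ acts on $S^\lambda p_\mu$ by its value at the numbers $[c]$, $c\in\lambda\sm\mu$. The Pieri rule gives $\HH_j$-linear embeddings $\iota_\mu:S^\mu\to S^\lambda$ with
\begin{equation}\label{eq:pieri}
S^\lambda m=\bigoplus_{\mu\in\HS(\lambda),\ |\mu|=j}\iota_\mu(S^\mu).
\end{equation}
This holds in all characteristics, since the multiplicities are determined by ranks of idempotents defined over $\Z[q^{\pm1},1/[n]!]$. The summand $\iota_\mu(S^\mu)$ is the image of the self-adjoint idempotent $mp_\mu/[k]!$, so it is unimodular. Hence $\iota_\mu$ preserves the forms up to a unit of $A$.

\subsection{The recursion}
The following identities hold over $\Z[q^{\pm1}]$, and hence over any $A$. The case $k=1$ of the recursion is \cite[Theorem 1.5]{ABCCL}.

\begin{theorem}[{\cite[Theorems 1(1) and 3(1)]{BCGS}}]\label{thm:BCGS}
The elements $\RR_{n,k}$ of $\HH_n$ commute with each other. For $1\le k\le n$, with the convention $\RR_{n-1,n}=0$,
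\[
\B_n\RR_{n,k}=\Big(q^k\RR_{n-1,k}+\big([n+1-k]+q^{n+1-k}J_n\big)\RR_{n-1,k-1}\Big)\B_n .
\]
\end{theorem}

We collect the whole family into one monic polynomial of degree $n$. Put
\begin{equation}\label{eq:P}
\phi_j(z):=\prod_{i=1}^j\big(z-[-i]\big),\qquad
\PP_n(z):=\sum_{l=0}^n(-1)^lq^{-l(n+1-l)}\,\RR_{n,l}\,\phi_{n-l}(z)\ \in\HH_n[z].
\end{equation}

\begin{lemma}\label{lem:recursion}
For $0\le j\le n$, we have $\B_{n,k}\,\PP_n(z)=\PP_j(z)\,(z-J_{j+1})\cdots(z-J_n)\,\B_{n,k}$.
\end{lemma}

\begin{proof}
Let $r_{n,l}=q^{-l(n+1-l)}\RR_{n,l}$, with $r_{n-1,-1}=0$. Since $q^{-a}[a]=-[-a]$, Theorem \ref{thm:BCGS} reads
\[
\B_nr_{n,l}=\big(r_{n-1,l}+(J_n-[l-n-1])\,r_{n-1,l-1}\big)\B_n\qquad(0\le l\le n).
\]
The coefficient of $(-1)^lr_{n-1,l}\B_n$ in $\B_n\PP_n(z)$ is therefore
\[
\phi_{n-l}(z)-(J_n-[l-n])\,\phi_{n-1-l}(z)=(z-J_n)\,\phi_{n-1-l}(z).
\]
This proves the case $k=1$. The general case follows by iteration, as $J_i$ commutes with $\HH_{i-1}$.
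\end{proof}

Comparing coefficients of $z^{n-1}$ gives
\begin{equation}\label{eq:xi}
\B_{n,k}\RR_n=(q^k\RR_j+\xi)\,\B_{n,k},\qquad\text{where }\ \xi:=\sum_{i=j+1}^n\big(q^nJ_i+q^{n-i}[i]\big).
\end{equation}

\section{A filtration of $\HH_n$ by derangement modules}\label{sec:filtration}

Our goal here is to understand, over any $A$, the chain of left ideals
\[
0=F_{-1}\subseteq F_0\subseteq\dots\subseteq F_n=\HH_n,\qquad F_j:=\HH_n\B_{n,n-j}.
\]
For the real group algebra, a corresponding filtration by kernels is studied in \cite{RSW}. Define the left $\HH_j$-module $C_j:=\HH_j/\HH_j\B_j$, and let $d_j$ be the number of derangements in $\symm_j$. The next lemma is closely related to Hepworth's acyclicity theorem for injective words in the Hecke algebra \cite{Hep}. We give a direct proof.

\begin{lemma}\label{lem:span}
The $A$-module $C_n$ is spanned by $d_n$ elements.
\end{lemma}

\begin{proof}
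Write permutations as words. Recall that $T_wT_i=T_{ws_i}$ if $w(i)<w(i+1)$, and $T_wT_i=qT_{ws_i}+(q-1)T_w$ otherwise. Let $a=w(n)$. Descending induction on $i$ shows that every word occurring in $T_wT_{n-1}\cdots T_i$ agrees with $w$ before position $i$ and has a letter $\ge a$ in position $i$. Exactly one of them has $a$ in position $i$. It is obtained from $w$ by moving $a$ there, and its coefficient is a power of $q$.

Call $v$ \emph{reducible} if some left-to-right maximum $a=v(p)$ is either the last letter or is immediately followed by a larger letter. Let $w$ be obtained from such a $v$ by moving $a$ to the end, and consider the words in $T_wT_{n-1}\cdots T_i$.
\begin{itemize}
\item If $i<p$, they are lexicographically larger than $v$, because $v(i)<a$.
\item If $i>p$, they are larger than $v$, because $w(p)=v(p+1)>a$.
\item If $i=p$, they consist of $v$ and of larger words.
\end{itemize}
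So $T_w\B_n$ is a unit times $T_v$ plus larger terms, and the non-reducible words span $C_n$. Now cut a word before each left-to-right maximum and read the pieces as cycles. This is Foata's bijection, and it takes the non-reducible words to the derangements.
\end{proof}

\begin{prop}\label{prop:filtration}
Each $C_j$ is free over $A$, and $hm\otimes 1\mapsto h\B_{n,k}$ defines an isomorphism of left $\HH_n$-modules
\[
\HH_nm\otimes_{\HH_j}C_j\ \cong\ F_j/F_{j-1}.
\]
Right multiplication by $\RR_n$ preserves each $F_j$, and acts on this quotient by $hm\otimes v\mapsto hm\xi\otimes v$.
\end{prop}

\begin{proof}
The tensor product is $\HH_nm/\HH_nm\B_j$. Right multiplication by $x$ maps $\HH_nm$ onto $F_j$, and maps $\HH_nm\B_j=\HH_n\B_jm$ onto $F_{j-1}$. So the map is well defined and surjective.

As a right $\HH_j$-module, $\HH_nm$ is free of rank $\binom nj$. By Lemma \ref{lem:span}, the tensor product is spanned by $\binom njd_j$ elements. Lifting their images for all $j$ gives $\sum_j\binom njd_j=n!$ elements that span the free module $\HH_n$, and these must form a basis. Thus each of our maps takes a spanning family to a basis, and is an isomorphism. The case $j=n$ shows that $C_n$ is free.

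The last claim follows from \eqref{eq:xi}, because $\RR_j\B_{n,k}=\B_j^*\B_{n,k+1}\in F_{j-1}$.
\end{proof}

\begin{cor}\label{cor:specht}
Let $A$ be as in Section \ref{sec:specht}. Right multiplication by $\B_{n,k}$ induces an isomorphism
\[
S^\lambda m/S^\lambda m\B_j\ \cong\ S^\lambda\B_{n,k}/S^\lambda\B_{n,k+1}.
\]
The left side is the direct sum of the modules $S^\mu/S^\mu\B_j$ over $\mu\in\HS(\lambda)$ of size $j$, and $S^\mu/S^\mu\B_j$ is free of rank $d^\mu$.
\end{cor}

\begin{proof}
Tensor Proposition \ref{prop:filtration} with $S^\lambda$, which is a direct summand of $\HH_n$, and note that $\B_{n,k}$ acts on $S^\lambda m$ as $[k]!\,x$. Together with \eqref{eq:pieri}, this gives everything but the ranks. The ranks add up to $f^\lambda$ over $\mu\in\HS(\lambda)$, so they equal $d^\mu$ by \eqref{eq:fd} and induction.
\end{proof}

\section{The Collision Lemma and the generic eigenspaces}\label{sec:generic}

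We will see that the eigenvalues of $\PP_n(z)$ on $S^\lambda$ are the polynomials
\[
P_{\lambda\sm\mu}(z):=\phi_{|\mu|}(z)\prod_{c\in\lambda\sm\mu}\big(z-[c]\big),\qquad \mu\in\HS(\lambda).
\]
We first decide when two of them agree. Then we compute the invariant form on the eigenspaces for generic $q$.

\subsection{The Collision Lemma}
Observe that $\mu\to\nu$ holds exactly when $\nu\sm\mu$ is a nonempty part of one row whose contents are the numbers $e-i$ with $|\mu|<i\le|\nu|$.

\begin{lemma}[Collision Lemma]\label{lem:collision}
Each partition has at most one successor and at most one predecessor under $\to$. Suppose that $A$ is a field, $\lambda\vdash n<e$ and $\mu\in\HS(\lambda)$.
\begin{enumerate}
\item The strip $\lambda\sm\mu$ is resonant if and only if $\mu\to\nu$ for some $\nu\in\HS(\lambda)$.
\item Let $\nu\in\HS(\lambda)$ with $\nu\neq\mu$ and $|\nu|\ge|\mu|$. Then $P_{\lambda\sm\mu}=P_{\lambda\sm\nu}$ if and only if $\mu\to\nu$.
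\end{enumerate}
\end{lemma}

\begin{proof}
If $\mu\to\nu$, the rightmost box of $\nu\sm\mu$ is the highest box outside $\mu$ in its column. Such boxes have distinct contents, so $\mu$ determines $\nu$. Likewise the leftmost box is the bottom of a column of $\nu$ and has content $e-|\nu|$, so $\nu$ determines $\mu$.

(1) If the strip is resonant, add to $\mu$ the box of content $e-1-|\mu|$ and the boxes of the strip to its left in the same row. This gives $\nu$. The converse is clear.

(2) Let $j=|\mu|$. We have $[a]=[b]$ if and only if $a\equiv b\pmod e$, which means $a=b$ when $e=\infty$. So the polynomials agree if and only if the contents of $\lambda\sm\mu$ agree modulo $e$, as a multiset, with the contents of $\lambda\sm\nu$ together with the numbers $-i$ for $j<i\le|\nu|$. This holds if $\mu\to\nu$.

Conversely, suppose it holds. Both strips consist of bottom boxes of columns of $\lambda$. These boxes have distinct contents in an interval of at most $n<e$ integers, so their residues are distinct. Hence $\mu\subsetneq\nu$, and the contents $c\in\nu\sm\mu$ can be matched with the integers $j<i\le|\nu|$ so that $c+i\equiv0$. Since $-j\le c<n$, we have $0<c+i<2n$. Thus $e$ is finite and $c=e-i$. Boxes of a horizontal strip with consecutive contents lie in the same row, so $\mu\to\nu$.
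\end{proof}

\subsection{Generic eigenspaces}\label{sec:genericspaces}
Let $\bq$ be an indeterminate. We now work over $\KK=\FF(\bq)$ with parameter $\bq$. For $\mu\vdash j$, let
\[
K^\mu:=\{u\in S^\mu:u\B_j^*=0\}=(S^\mu\B_j)^\perp,
\]
which has dimension $d^\mu$ by Corollary \ref{cor:specht}. Fix $\lambda\vdash n$. For $\mu\in\HS(\lambda)$ of size $j$, define
\[
U_\mu:S^\mu\to S^\lambda,\quad v\mapsto\iota_\mu(v)\B_{n,k},\qquad V_\mu:=U_\mu(K^\mu),\qquad N_{\lambda\sm\mu}:=\prod_{c\in\lambda\sm\mu}[j+1+c].
\]
Here $\iota_\lambda$ is the identity. Note that $N_{\lambda\sm\mu}\ne0$, since every $c\ge-j$. The next proposition is a version of the eigenbasis theorems of \cite{ABCCL,BCGS} that holds in every characteristic.

\begin{prop}\label{prop:generic}
Each $U_\mu$ is injective on $K^\mu$, and there are orthogonal decompositions
\begin{equation}\label{eq:decomp}
S^\lambda\B_{n,n-j}=\bigoplus_{\mu\in\HS(\lambda),\ |\mu|\le j}V_\mu\qquad(0\le j\le n).
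\end{equation}
On $V_\mu$, the elements $\PP_n(z)$, $\RR_n$ and $\RR_{n,n-|\mu|}$ act by $P_{\lambda\sm\mu}(z)$, $\eigen_{\lambda\sm\mu}$ and $N_{\lambda\sm\mu}$ respectively, and $\RR_{n,l}$ acts by $0$ for $l>n-|\mu|$.
\end{prop}

\begin{proof}
Let $|\mu|=j$. For $l\ge1$, the element $\RR_{j,l}$ has $\B_j^*$ as a left factor, so $\PP_j(z)$ acts on $K^\mu$ by $\phi_j(z)$. By Lemma \ref{lem:recursion} and \eqref{eq:xi}, $\PP_n(z)$ and $\RR_n$ act on $V_\mu$ as stated. Since $\phi_j$ divides $P_{\lambda\sm\mu}$, the terms of \eqref{eq:P} with $l>k$ vanish on $V_\mu$. Divide by $\phi_j(z)$ and set $z=[-j-1]$. Only the term $l=k$ survives, and the identity $[-j-1]-[c]=-\bq^{-j-1}[j+1+c]$ shows that $\RR_{n,k}$ acts by $N_{\lambda\sm\mu}$.

The $P_{\lambda\sm\mu}$ are distinct over $\KK$ by Lemma \ref{lem:collision}, and the coefficients of $\PP_n$ are self-adjoint. So the spaces $V_\mu$ are independent and mutually orthogonal.

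By induction on $n$, we have $S^\mu=K^\mu\oplus S^\mu\B_j$ whenever $j<n$. Corollary \ref{cor:specht} then gives the injectivity, and gives \eqref{eq:decomp} for $j<n$. In particular $K^\lambda=V_\lambda$ meets $S^\lambda\B_n$ trivially. Their dimensions are complementary, so $S^\lambda=K^\lambda\oplus S^\lambda\B_n$, which completes the induction.
\end{proof}

Let $\Pi_{\lambda\sm\mu}\in p_\lambda\HH_n$ be the element that acts on $S^\lambda$ as the orthogonal projection onto $V_\mu$.

\begin{lemma}\label{lem:norm}
For $\mu\in\HS(\lambda)$ of size $j$ and $u,u'\in K^\mu$, we have
\begin{align}
\langle U_\mu(u),U_\mu(u')\rangle&=[k]!\,N_{\lambda\sm\mu}\,\langle\iota_\mu(u),\iota_\mu(u')\rangle,\label{eq:norm}\\
N_{\lambda\sm\mu}\,\Pi_{\lambda\sm\mu}&=p_\lambda\,x^*m\,\Pi_{\mu\sm\mu}\,x.\label{eq:projector}
\end{align}
\end{lemma}

\begin{proof}
Put $y=U_\mu(u)\B_{n,k}^*-[k]!\,N_{\lambda\sm\mu}\,\iota_\mu(u)\in S^\lambda m$. Proposition \ref{prop:generic} gives $y\B_{n,k}=0$, so $y\in S^\lambda m\B_j$ by Corollary \ref{cor:specht}. Thus $y$ is orthogonal to $\iota_\mu(u')$, which proves \eqref{eq:norm}.

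The right side of \eqref{eq:projector} equals $p_\lambda\B_{n,k}^*\Pi_{\mu\sm\mu}\B_{n,k}/[k]!$. It is self-adjoint and maps $S^\lambda$ into $V_\mu$, so it kills $V_\mu^\perp$. Since $\B_j\Pi_{\mu\sm\mu}=0$, we have $y\Pi_{\mu\sm\mu}=0$. Hence the right side acts on $V_\mu$ by $N_{\lambda\sm\mu}$.
\end{proof}

\section{The Jordan form when $\HH_n(q)$ is semisimple}\label{sec:jordan}

We now specialize $\bq$ to a nonzero $q\in\FF$ with $e>n$. Let $\OO\subset\KK$ be the localization of $\FF[\bq]$ at the prime $t:=\bq-q$. Subscripts indicate the base ring, and brackets $[a]$ continue to refer to $\bq$. The Specht module of $\HH_n(q)$ is $S^\lambda_\OO/tS^\lambda_\OO$. We choose the maps $\iota_\mu$ over $\OO$.

\subsection{The Duality Lemma}
Divide $\HS(\lambda)$ into \emph{classes} according to $P_{\lambda\sm\mu}$ modulo $t$. By the Collision Lemma, a class is either a singleton or a pair $\mu\to\nu$, and the pairs correspond to the resonant strips $\lambda\sm\mu$.

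For two partitions in different classes, some coefficient of $\PP_n(z)$ has eigenvalues on the corresponding spaces that differ by a unit of $\OO$. By the Chinese remainder theorem, the projection onto the sum of the spaces in a class is given by a polynomial over $\OO$ in these coefficients. Therefore
\begin{equation}\label{eq:classes}
S^\lambda_\OO=\bigoplus_{\text{classes }\Gamma}L_\Gamma,\qquad L_\Gamma:=S^\lambda_\OO\cap\bigoplus_{\mu\in\Gamma}V_\mu .
\end{equation}
This decomposition is orthogonal, so each $L_\Gamma$ is unimodular. If $\Gamma$ is a singleton, every $\RR_{n,l}$ acts on $L_\Gamma$ by a scalar. It remains to study the pairs, so we assume that $e$ is finite and put $\pi:=[e]\in t\OO$.

For a lattice $M$ with a nondegenerate form, write $M^\vee=\{v\in\KK M:\langle v,M\rangle\subseteq\OO\}$. Say that $M$ has \emph{type} $(a,b)$ if the elementary divisors of its Gram matrix are $1$ ($a$ times) and $\pi$ ($b$ times). Equivalently, $M$ has rank $a+b$, it lies in $M^\vee$, and $M^\vee/M\cong(\OO/\pi)^b$. We recall a standard fact.

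\begin{lemma}\label{lem:glue}
Let $L$ be a unimodular lattice, and let $\KK L=V\oplus V'$ be an orthogonal decomposition. Put $M=L\cap V$ and $M'=L\cap V'$. Then the projection of $L$ to $V$ is $M^\vee$, and $M^\vee/M\cong (M')^\vee/M'$.
\end{lemma}

\begin{proof}
Since $M$ is a direct summand of $L$, every functional $M\to\OO$ extends to $L$, and so is given by pairing with an element of $L$. This proves the first claim. The preimage of $M$ under the projection is $M\oplus M'$, so both quotients are isomorphic to $L/(M\oplus M')$.
\end{proof}

Let $M^\mu:=S^\mu_\OO\cap K^\mu$. The key point is that lifting along a resonant strip reverses the type of this lattice.

\begin{lemma}[Duality Lemma]\label{lem:duality}
Let $\lambda\sm\mu$ be resonant. Then $S^\lambda_\OO\cap V_\mu=U_\mu\big((M^\mu)^\vee\big)$. If $M^\mu$ has type $(a,b)$, then $S^\lambda_\OO\cap V_\mu$ has type $(b,a)$.
\end{lemma}

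\begin{proof}
Let $j=|\mu|$ and $\mu\to\nu$. For any $\mu'\in\HS(\lambda)$ of size $j$ and any $v\in S^{\mu'}_\OO$, let $\bar v$ be the orthogonal projection of $v$ to $K^{\mu'}$. Then $v-\bar v\in S^{\mu'}_\KK\B_j$, so \eqref{eq:decomp} gives
\begin{equation}\label{eq:lower}
U_{\mu'}(v)\in U_{\mu'}(\bar v)+\bigoplus_{|\rho|<j}V_\rho .
\end{equation}
For $\mu'=\mu$, the vectors $\bar v$ fill out $(M^\mu)^\vee$ by Lemma \ref{lem:glue}. Since $|\nu|>j$, the component of $U_\mu(v)\in S^\lambda_\OO$ in $V_\mu\oplus V_\nu$ is $U_\mu(\bar v)$. It lies in $S^\lambda_\OO$ by \eqref{eq:classes}, which proves one inclusion.

For the other, $S^\lambda_\OO/S^\lambda_\OO\B_{n,k}$ is torsion-free by Corollary \ref{cor:specht}. Hence
\[
S^\lambda_\OO\cap V_\mu\ \subseteq\ S^\lambda_\OO\cap S^\lambda_\KK\B_{n,k}=S^\lambda_\OO\B_{n,k}=\sum_{|\mu'|=j}U_{\mu'}(S^{\mu'}_\OO).
\]
Taking $V_\mu$-components and using \eqref{eq:lower} proves the reverse inclusion.

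The integers $j+1+c$ for $c\in\lambda\sm\mu$ are distinct and lie strictly between $0$ and $2e$, and one of them is $e$. So $N_{\lambda\sm\mu}$ is a unit times $\pi$. By \eqref{eq:norm}, $U_\mu$ multiplies the form on $K^\mu$ by a unit times $\pi$. If $G$ is a Gram matrix of $M^\mu$, then $G^{-1}$ is one of $(M^\mu)^\vee$. Thus $S^\lambda_\OO\cap V_\mu$ has Gram matrix $\pi G^{-1}$, up to a unit.
\end{proof}

\begin{prop}\label{prop:type}
If $|\nu|<e$, then $M^\nu$ has type $(g^\nu,d^\nu-g^\nu)$. In particular, $0\le g^\nu\le d^\nu$.
\end{prop}

\begin{proof}
We use induction on $|\nu|$ and apply \eqref{eq:classes} with $\lambda=\nu$. If $\nu$ has no predecessor, then $M^\nu=L_{\{\nu\}}$ is unimodular, as required. If $\mu\to\nu$, then $S^\nu_\OO\cap V_\mu$ has type $(d^\mu-g^\mu,g^\mu)$ by induction and the Duality Lemma. Lemma \ref{lem:glue} for $L_{\{\mu,\nu\}}$ gives $(M^\nu)^\vee/M^\nu\cong(\OO/\pi)^{g^\mu}$. Since $g^\mu=d^\nu-g^\nu$, this is the claim.
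\end{proof}

\subsection{Counting Jordan blocks}

\begin{proof}[Proof of Theorem \ref{thm:jordan}]
The characteristic polynomial is obtained from Proposition \ref{prop:generic} by reduction modulo $t$. Singleton classes in \eqref{eq:classes} contribute only blocks of size $1$. Let $L=L_{\{\mu,\nu\}}$ with $\mu\to\nu$, and let $M=L\cap V_\mu$. The two eigenvalues of $\RR_n$ on $L$ differ by
\[
\eigen_{\lambda\sm\mu}-\eigen_{\lambda\sm\nu}=\bq^n\sum_{i=|\mu|+1}^{|\nu|}\big([e-i]-[-i]\big)=\bq^{\,n-|\nu|}\,\big[\,|\nu|-|\mu|\,\big]\,\pi ,
\]
which is a unit times $\pi$. So $X:=\RR_n-\eigen_{\lambda\sm\nu}$ acts on $L$ as a unit times $\pi$ times the projection to $V_\mu$. In particular $X^2$ vanishes on $L/tL$, and $LX=\pi M^\vee$ by Lemma \ref{lem:glue}.

Write $d=d^\mu$ and $g=g^\mu$. By Proposition \ref{prop:type} and the Duality Lemma, $M$ has type $(d-g,g)$. So $M^\vee$ has a basis $y_1,\dots,y_d$ such that $\pi y_1,\dots,\pi y_g,y_{g+1},\dots,y_d$ is a basis of $M$. The image of $\pi M^\vee$ in $M/tM$ therefore has dimension $g$. Since $M$ is a direct summand of $L$, the operator $X$ has rank $g$ on $L/tL$. This class thus contributes exactly $g^\mu$ blocks of size $2$, and no larger ones.
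\end{proof}

Corollary \ref{cor:minpoly} follows from Theorem \ref{thm:jordan} and the next lemma.

\begin{lemma}\label{lem:positive}
If $\mu\to\nu$ and $|\nu|<e$, then $g^\mu>0$ if and only if $d^\mu>0$.
\end{lemma}

\begin{proof}
This is clear if $\mu$ has no predecessor. Suppose $\rho\to\mu$, with $\mu\sm\rho$ in row $i$. The box below the leftmost box of $\mu\sm\rho$ is the highest box outside $\mu$ in its column, and has content $e-1-|\mu|$. So $\nu\sm\mu$ lies in row $i+1$. Its leftmost box has content $\mu_{i+1}-i=e-|\nu|\ge1$. Hence $\rho_{i+1}=\mu_{i+1}\ge2$, and $\rho\supseteq(2,2)$.

For any $\sigma\supseteq(2,2)$, deleting the largest entry of a tableau does not change its smallest non-descent. So $d^\sigma$ is the sum of the $d^{\sigma'}$ over all $\sigma'$ obtained by removing a corner. For $\sigma=\mu$, the corner in row $i$ contributes at least $d^\rho$. The corner in the last row contributes a positive amount by \eqref{eq:dpos}. Thus $d^\mu\ge g^\mu=d^\mu-g^\rho\ge d^\mu-d^\rho>0$.
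\end{proof}

\begin{prop}\label{prop:family}
Let $q\ne0$, $e>n$ and $1\le k\le n$. Then $\RR_{n,k}(q)$ is diagonalizable if and only if $e\ge2n-k$.
\end{prop}

\begin{proof}
Suppose $\RR_{n,k}(q)$ is not diagonalizable. Then $\RR_{n,k}$ is not a scalar on some $L_{\{\mu,\nu\}}$ with $\mu\to\nu$. By Proposition \ref{prop:generic}, this forces $d^\mu>0$ and $|\mu|\le n-k$. Since $\nu$ has a box of content $e-1-|\mu|$, we have $e\le|\mu|+\nu_1$. As $e>n$, the partition $\mu$ is nonempty, so it has at least two rows by \eqref{eq:dpos}. Hence $\nu_1\le n-1$ and $e\le2n-k-1$.

Conversely, let $n<e\le2n-k-1$. If $k=1$, the strip $(n-1,1)\sm(e-n,1)$ is resonant, and Corollary \ref{cor:minpoly} applies. If $k\ge2$, put $j=n-k$, so that $j\ge2$ and $k\le e-1-j\le n-2$. Let $\mu$ be the hook of size $j$ with $\mu_1=\min(j-1,e-1-j)$, and obtain $\lambda$ by adding $k$ boxes to its first row. Then $d^\mu>0$ and $\lambda\sm\mu$ is resonant, say with $\mu\to\nu$. The element $\RR_{n,k}$ acts on $V_\nu$ by $0$ and on $V_\mu$ by $N_{\lambda\sm\mu}$, a unit times $\pi$. On $L_{\{\mu,\nu\}}$ it is therefore a unit multiple of the operator $X$ above. Modulo $t$ it is nilpotent of rank $g^\mu$, which is positive by Lemma \ref{lem:positive}.
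\end{proof}

\section{Jordan blocks at an arbitrary root of unity}\label{sec:growth}

We now allow any finite $e$. We construct Jordan blocks in Section \ref{sec:lower}, and bound their size in Section \ref{sec:upper}.

\subsection{Constructing large blocks}\label{sec:lower}
Jordan forms are unaffected by field extension, so here we take $\FF$ algebraically closed and work over $\FF$ with parameter $q$. Fix an integer $c$. For a left $\HH_j$-module $D$, let $ED$ be the generalized $[c]$-eigenspace of the operator $h\otimes v\mapsto hJ_{j+1}\otimes v$ on $\HH_{j+1}\otimes_{\HH_j}D$. This is the exact functor of \emph{$c$-induction}. On the Grothendieck group, it takes the Specht module of $\mu$ to the sum of the Specht modules obtained by adding a box of content $\equiv c\pmod e$; see \cite[\S6.1]{Mathas}.

The module $E^kD$ is the summand of $\HH_n\otimes_{\HH_j}D$ on which the operators $y_l:=J_{j+l}-[c]$, $1\le l\le k$, are nilpotent. The elements $T_{j+1},\dots,T_{n-1}$, and hence $m$, act on it in the same way.

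\begin{theorem}[Chuang--Rouquier]\label{thm:CR}
Let $D$ be a simple $\HH_j$-module, let $s$ be maximal with $E^sD\ne0$, and let $k\le s$. For a symmetric polynomial $f$, the operator $f(y_1,\dots,y_k)\,m$ vanishes on $E^kD$ if and only if $f(y_1,\dots,y_k)$ vanishes in the quotient of the polynomial ring $\FF[y_1,\dots,y_s]$ by the symmetric polynomials without constant term.
\end{theorem}

This is the isomorphism $\operatorname{End}(E^kD)\cong\bar H_{k,s}$ of \cite[Proposition 5.20]{CR}, combined with the description of $\bar H_{k,s}$ in \cite[\S3.3.1]{CR}. It applies to $\HH_j$ by \cite[\S7.1]{CR} for $q=1$ and by \cite[\S7.2]{CR} for $q\ne1$.

\begin{prop}\label{prop:blocks}
Let $\mu\vdash n-k$ satisfy $d^\mu>0$, and suppose $\mu$ has $r\ge k\ge1$ addable boxes whose contents are congruent modulo $e$. If $k=1$ or $\FF$ has characteristic $0$, then $\RR_n(q)$ has a Jordan block of size at least $k(r-k)+1$.
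\end{prop}

\begin{proof}
Let $c$ be one of these contents. By Proposition \ref{prop:filtration}, $C_j$ is the reduction modulo $t$ of an $\OO$-lattice. Over $\KK$ this lattice contains the left Specht module of $\mu$ with multiplicity $d^\mu>0$, by Corollary \ref{cor:specht}. Hence $E^rC_j\ne0$, and $C_j$ has a composition factor $D$ for which the integer $s$ of Theorem \ref{thm:CR} is at least $r$.

Let $y=y_1+\dots+y_k$. The symmetric polynomials in $y_1,\dots,y_k$ form a copy of the cohomology of the Grassmannian $\mathrm{Gr}(k,s)$ inside the quotient ring of Theorem \ref{thm:CR}; see \cite[\S3.3.2]{CR}. There $y^{k(s-k)}$ is, up to sign, the class of a point times the number of standard tableaux of a $k\times(s-k)$ rectangle. This number is nonzero in $\FF$ under either hypothesis. So $y$ is nilpotent on $(E^kD)m$, and $y^{k(s-k)}\ne0$ there.

Now $(E^kD)m$ lies in the image of $\HH_nm\otimes_{\HH_j}D\to\HH_n\otimes_{\HH_j}D$. Since $\HH_nm$ is free over $\HH_j$, the module $\HH_nm\otimes_{\HH_j}D$ is a subquotient of $\HH_nm\otimes_{\HH_j}C_j$. All of these maps commute with $y$. By Proposition \ref{prop:filtration}, $\RR_n(q)$ acts on the last module as $q^ny$ plus a scalar. Finally, the minimal polynomial of an operator on a subquotient divides its minimal polynomial on the whole space.
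\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:growth}]
Let $a\ge0$ be maximal with $a(a+1)\le\omega$. Then $\omega\le a^2+3a+1$, so $a^2+1\ge\omega-3\sqrt\omega$. It suffices to show that $b\ge a^2+1$, and we may assume $a\ge1$.

Consider the self-conjugate partition whose $a$ diagonal boxes have arm lengths $ae-1,\dots,2e-1,e-1$. It has size $ea(a+1)-a$, and it has addable boxes of contents $0,\pm e,\dots,\pm ae$. Add $n-ea(a+1)\ge0$ boxes to its first row. The result is a partition of $n-a$ that contains $(2,1)$ and retains $2a$ of these addable boxes. Apply Proposition \ref{prop:blocks} with $k=a$ and $r=2a$.
\end{proof}

\subsection{Poles of the spectral projectors}\label{sec:upper}
Let $\FF=\CC$, and define $\OO$ and $t$ as in Section \ref{sec:jordan}. For $a\ne0$, the element $[a]=[a]_\bq$ has a simple zero at $t=0$ if $e$ divides $a$, and is a unit of $\OO$ otherwise. Say that $h\in\HH_{n,\KK}$ has \emph{pole order at most} $r$ if $t^rh\in\HH_{n,\OO}$.

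\begin{lemma}\label{lem:poles}
Every $\Pi_{\lambda\sm\mu}$ has pole order at most $4\omega+2$.
\end{lemma}

\begin{proof}
Up to a power of $\bq$, the idempotent $p_\lambda$ equals
\[
\Big(\prod_h[h]\Big)^{-1}\sum_{w\in\symm_n}\bq^{-\ell(w)}\chi^\lambda(T_{w^{-1}})\,T_w,
\]
where $h$ runs over the hook lengths of $\lambda$ and the character values lie in $\Z[\bq^{\pm1}]$; see \cite[\S\S7.2, 10.5]{GP}. The number of hook lengths divisible by $e$ is the $e$-weight of $\lambda$, which is at most $\omega$. So $p_\lambda$ and $p_\mu$ have pole order at most $\omega$.

Let $j=|\mu|$, let $I$ be the set of distinct contents of $\mu$, and put
\[
G(z)=\phi_j(z)\prod_{c\in I}\big(z-[c]\big).
\]
Divide $G(z)$ with remainder by the monic polynomial $\PP_j(z)$, and call the quotient $\mathsf Q(z)$. Its coefficients lie in the commutative $\OO$-algebra generated by the $\RR_{j,l}$. For each $\rho\in\HS(\mu)$, the polynomial $P_{\mu\sm\rho}$ divides $G$, so $\mathsf Q(z)$ acts on $V_\rho\subseteq S^\mu$ by $G/P_{\mu\sm\rho}$. This vanishes at $z=[-j]$ unless $\rho=\mu$. Therefore
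\[
p_\mu\,\mathsf Q([-j])=\prod_{c\in I}\big(-\bq^{-j}[j+c]\big)\cdot\Pi_{\mu\sm\mu}.
\]
The numbers $j+c$ here are distinct positive integers in an interval of at most $n$ integers, so at most $\omega+1$ of them are divisible by $e$. Thus $\Pi_{\mu\sm\mu}$ has pole order at most $2\omega+1$. For the same reason, $N_{\lambda\sm\mu}$ vanishes to order at most $\omega+1$. The lemma now follows from \eqref{eq:projector}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:growth}]
Let $f(y)=\prod_\eigen(y-\eigen)^{4\omega+3}$, where $\eigen\in\CC$ runs over the distinct values of $\eigen_{\lambda\sm\mu}(q)$. Over $\KK$ we have
\[
f(\RR_n)=\sum_{\lambda\vdash n}\ \sum_{\mu\in\HS(\lambda)}f\big(\eigen_{\lambda\sm\mu}(\bq)\big)\,\Pi_{\lambda\sm\mu}.
\]
Each coefficient is divisible by $t^{4\omega+3}$. By Lemma \ref{lem:poles} the sum lies in $t\HH_{n,\OO}$, so $f(\RR_n(q))=0$.
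\end{proof}

\section{Proof of the Main Theorem: diagonalizability of random-to-random}\label{sec:main}

It remains to assemble the pieces. We work over $\FF$ with an arbitrary parameter $q$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Case 1: $q=0$.} Here $e=\infty$. The recursion of Theorem \ref{thm:BCGS} for $k=1$ is an identity over $\Z[q]$, because $q^nJ_n=\sum_{l=1}^{n-1}q^lT_{(l,n)}$. At $q=0$ it becomes $\B_n\RR_n=\B_n$. Hence $\RR_n^2=\RR_n$, and $\RR_n$ is diagonalizable.

\smallskip
\emph{Case 2: $q\neq0$ and $e>n$.} This is Proposition \ref{prop:family} with $k=1$.

\smallskip
\emph{Case 3: $e\le n$ and $(n,e)\ne(3,2),(4,3)$.} Choose $\mu\vdash n-1$ as follows.
\[
\begin{array}{c|c|c}
\text{range}&\mu&\text{contents of two addable boxes}\\ \hline
n\ge e+2&(e,1^{n-1-e})&e,\ 0\\
n=e+1\ge5&(e-2,2)&e-2,\ -2\\
n=e\ge3&(e-2,1)&e-2,\ -2
\end{array}
\]
In each row $d^\mu>0$ by \eqref{eq:dpos}. Proposition \ref{prop:blocks} with $k=1$ and $r=2$ gives a block of size at least $2$.

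\smallskip
\emph{Case 4: $(n,e)=(4,3)$.} Let $\bar\RR$ be the image of $\RR_4$ under the homomorphism $\HH_4\to\HH_3$ that fixes $T_1,T_2$ and sends $T_3$ to $T_1$. Put $\Sigma=\sum_{w\in\symm_3}T_w$. For generic $q$, the irreducible $\HH_3$-modules pull back to $S^{(4)}$, $S^{(2,2)}$ and $S^{(1^4)}$. The eigenvalues of $\RR_4$ on them are $\{[4]^2\}$, $\{0,[4]\}$ and $\{0\}$. The element $\Sigma$ acts by $[2][3]$ on the first and by $0$ on the others. Hence, over $\Z[q]$,
\[
\bar\RR\,\big(\bar\RR-[4]\big)=q(1+q^2)\,[4]^2\,\Sigma .
\]
When $e=3$, the right side is $-q^2\Sigma$, which is nonzero and has square zero. So $\bar\RR$, and hence $\RR_4$, is not diagonalizable.

\smallskip
\emph{Case 5: $(n,e)=(3,2)$.} Here $q=-1$. There is a homomorphism $\HH_3\to\FF[\varepsilon]/(\varepsilon^2)$ sending $T_1$ and $T_2$ to $-1+\varepsilon$. It sends $\RR_3$ to $(1-\varepsilon)^2=1-2\varepsilon$, so $\RR_3$ is not diagonalizable if $2\ne0$ in $\FF$. In characteristic $2$ we have $q=1$ and $\RR_3=1+s_1s_2+s_2s_1$, which is idempotent and therefore diagonalizable.
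\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:family}]
For $e>n$, both claims follow from Proposition \ref{prop:family}, since the $\RR_{n,k}$ commute. For $e\le n$ we have $e<2n-1$, and $\RR_{n,n}=\sum_{w\in\symm_n}T_w$ is nonzero with square $[n]!\,\RR_{n,n}=0$.
\end{proof}

\appendix
\section{Data}\label{app:data}

The table applies Theorem \ref{thm:jordan} to all cases with $n\le5$ and $n<e\le2n-2$. Every strip shown has $g^\mu=1$, and so contributes $f^\lambda$ blocks of size $2$ on $\HH_n(q)$.
\[
\begin{array}{c|c|l|c}
n&e&\text{resonant strips with }d^\mu>0&\text{blocks of size }2\\ \hline
3&4&(2,1)\sm(1,1)&2\\ \hline
4&5&(3,1)\sm(1,1)&3\\
4&6&(3,1)\sm(2,1)&3\\ \hline
5&6&(4,1)\sm(1,1),\ \ (4,1)\sm(2,1),\ \ (3,2)\sm(2,1),&23\\
&&(3,1,1)\sm(2,1),\ \ (2,1,1,1)\sm(1,1,1,1)&\\
5&7&(4,1)\sm(2,1),\ \ (3,2)\sm(2,2),\ \ (3,1,1)\sm(2,1,1)&15\\
5&8&(4,1)\sm(3,1)&4
\end{array}
\]

\end{document}
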